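\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Bipolarons exist at every coupling in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Fr\"ohlich polarons whose electrons move in a plane, a slab or a wire. The electrons attract through the phonons with strength $2\alpha$ and repel with strength $U$, the physical range being $U>2\alpha$. On the basis of variational calculations, planar bipolarons have long been expected to form in this range only above a critical coupling $\alpha_c\approx2.9$. We prove that there is no critical coupling: for every $\alpha>0$ two polarons bind for all $U$ below a threshold that is strictly larger than $2\alpha$. In the plane the same holds for any number of polarons without the Pauli constraint. The proof rests on an upper bound, valid at all couplings, in terms of a pair potential computed from the fiber Hamiltonians of the constituents. For the plane we also find the asymptotics as $\alpha\to0$. The binding energy at $U=2\alpha$ is $e^{-(8+o(1))/\alpha^2}$, and the threshold exceeds $2\alpha$ by $e^{-(4+o(1))/\alpha^2}$.
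\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Model}

An electron in a polar crystal distorts the lattice, and the distortion attracts other electrons. It is an old question whether this attraction can overcome the Coulomb repulsion and bind two polarons into a \emph{bipolaron}. Electrons in a plane have received particular attention, first in connection with layered superconductors and more recently with two-dimensional materials \cite{AD,Kud}.

We let the electrons move in $\Lambda=\R^d\times\Sigma\subset\R^3$, in one of three geometries:
\begin{itemize}
\item the \emph{plane}, with $d=2$ and $\Sigma=\{0\}$;
\item a \emph{slab}, with $d=2$ and $\Sigma$ a bounded open interval;
\item a \emph{wire}, with $d=1$ and $\Sigma\subset\R^2$ bounded, open and connected.
\end{itemize}
Positions and wave vectors are written $x=(u,z)$ and $k=(p,k_\perp)$ with $u,p\in\R^d$. The momentum that a phonon transfers to an electron is $\tilde k=p$ in the plane, and $\tilde k=k$ otherwise. The Hamiltonian of $N$ electrons acts on $L^2(\Lambda^N)\otimes\mathcal F$, with $\mathcal F$ the bosonic Fock space over $L^2(\R^3)$, and reads
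\begin{equation}\label{eq:H}
H^{(N)}_U=\sum_{j=1}^N\big(-\Delta_j-\sqrt\alpha\,\phi(h_{x_j})\big)+\N+\sum_{i<j}\frac{U}{|x_i-x_j|},\qquad h_x(k)=\frac{e^{-ikx}}{\sqrt2\,\pi|k|}.
\end{equation}
Here $\Delta$ is the Dirichlet Laplacian on $\Lambda$, $\N$ is the number operator and $\phi(h)=a^\dagger(h)+a(h)$. With this normalization, which is that of \cite{FLST}, one has $\la h_x,h_{x'}\ra=|x-x'|^{-1}$. In terms of the dielectric constants of the crystal, $2\alpha/U=1-\epsilon_\infty/\epsilon_0$, so the physical range is $U>2\alpha$.

The operator is defined as a quadratic form. The commutator method of Lieb and Yamazaki \cite{LY} gives, for $g_x(k)=e^{-ikx}g(k)$,
\begin{equation}\label{eq:LY}
\big\|(1-\Delta+\N)^{-1/2}a(g_x)(1-\Delta+\N)^{-1/2}\big\|^2\le C\int\frac{|g(k)|^2}{1+\tilde k^2}\,\dd k ,
\end{equation}
and the same bound holds at fixed total momentum. The integral converges for $g=h_0$, and therefore the interaction is infinitesimally form bounded.

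We write $E^{(N)}_U=\inf\spec H^{(N)}_U$ and impose no permutation symmetry. For $N=2$ this is the correct energy for electrons, since the singlet and the triplet together allow every spatial wave function. The system is \emph{bound} if
\begin{equation}\label{eq:bound}
E^{(N)}_U<E^{(M)}_U+E^{(N-M)}_U\qquad\text{for all }1\le M<N .
\end{equation}
For two electrons the threshold is $U_c(\alpha)=\sup\{U: E^{(2)}_U<2E^{(1)}\}$.

\subsection{The single polaron}

For one electron the Hamiltonian decomposes into fibers of fixed total momentum $P$, whose ground state energies form the energy-momentum relation. In three dimensions this function is now well understood. Mitrouskas, My\'sliwy and Seiringer \cite{MMS} bounded it from above, at strong coupling, by a parabola with the Landau--Pekar mass. Brooks and Seiringer \cite{BS} proved the matching lower bound, and Brooks \cite{Br} completed the proof of the Landau--Pekar formula for the effective mass.

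It is pointed out in \cite{MMS} that the behavior at large momentum may depend on the dimension, and this has been confirmed. In three dimensions the energy reaches the continuum at a finite momentum \cite{Sch}. In two dimensions it stays below the continuum for all $P$ and all $\alpha$ \cite{Sp}, because a weak attraction suffices to bind a phonon to the polaron.

\subsection{Motivation and goal of this work}

These results establish the polaron as a free quasi-particle. We ask whether it remains the relevant quasi-particle when other electrons are present. Two distant polarons interact by $(U-2\alpha)/|x_1-x_2|$, which is repulsive in the physical range. Binding can then arise only from correlations.

The rigorous results concern three dimensions. For $U<2\alpha$ the many-body system is unstable \cite{GM}. Frank, Lieb, Seiringer and Thomas \cite{FLST} proved stability for $U>2\alpha$ and absence of binding for large $U$. Binding in the physical range is known only for large $\alpha$, where the model reduces to the Pekar--Tomasevich functional \cite{MS}. For that functional Lewin \cite{Le} proved binding of any number of polarons when $U$ is close to $2\alpha$. The unbinding transition is discontinuous whenever $U_c(\alpha)>2\alpha$ \cite{FLS}.

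For finite $\alpha$ the accepted picture comes from variational calculations. Verbist, Peeters and Devreese \cite{VPD} found bipolarons with $U\ge2\alpha$ only for $\alpha>\alpha_c$, where
\[
\alpha_c\approx6.8\quad\text{in three dimensions},\qquad \alpha_c\approx2.9\quad\text{in the plane}.
\]
These values are commonly quoted as the critical couplings for bipolaron formation; see \cite{AD}, and \cite{Kud} for a recent study of the planar case.

Our goal is to show that in the plane the true value is $\alpha_c=0$. The same holds in a slab of any thickness and in any wire. The difficulty is that $E^{(1)}$ is not known, while the binding energy can be smaller than any power of $\alpha$. An upper bound on $E^{(2)}_U$ is therefore useful only if it contains the exact value $2E^{(1)}$.

\section{Main Result}

\begin{theorem}\label{thm:main}
Let $\alpha>0$.
\begin{itemize}
\item[(i)] In the plane, in every slab and in every wire, $U_c(\alpha)>2\alpha$.
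\item[(ii)] In the plane there is, for every $N\ge2$, a number $U_N(\alpha)>2\alpha$ such that \eqref{eq:bound} holds for all $2\alpha\le U\le U_N(\alpha)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:weak}
In the plane,
\begin{equation}
\lim_{\alpha\to0}\alpha^2\ln\big(2E^{(1)}-E^{(2)}_{2\alpha}\big)=-8,\qquad
\lim_{\alpha\to0}\alpha^2\ln\big(U_c(\alpha)-2\alpha\big)=-4 .
\end{equation}
\end{theorem}

To our knowledge, Theorem \ref{thm:main} is the first proof of bipolaron formation in the physical range that does not rely on the strong coupling limit. Part (ii) is an analogue of Lewin's theorem for the quantized field at arbitrary coupling. It applies to bosons, and to fermions with at least $N$ internal states. We make no claim for three or more spin-$\frac12$ electrons, nor for the unconfined three-dimensional model, where a positive critical coupling is expected \cite{FLST}.

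Theorem \ref{thm:weak} shows that the binding energy vanishes to all orders of perturbation theory, and that the range of $U$ in which it is positive is very narrow for small $\alpha$. The trial state in its proof has radius about $e^{4/\alpha^2}$ and a logarithmic profile. This explains why the variational calculations do not detect the bound state.

In the next two sections we introduce the effective interaction, state a variational estimate and deduce Theorem \ref{thm:main} from it. The estimate is proved in Section \ref{sec:proof}. Theorem \ref{thm:weak} needs a different argument, which is given in Section \ref{sec:weak}.

\subsection{Clusters and their response functions}

For $K\ge1$ let $h^K_x(k)=h_x(k)e^{-\tilde k^2/K^2}$ and $V_K(x-x')=\la h^K_x,h^K_{x'}\ra$. The function $V_K\ge0$ is a Gaussian mollification of $1/|x|$. Replacing $h$ by $h^K$ and $1/|x|$ by $V_K$ in \eqref{eq:H} defines $H^{(N)}_K$, with ground state energy $E^{(N)}_K$. By \eqref{eq:LY} and Sobolev's inequality the forms converge in norm relative to $1-\Delta+\N$, so $E^{(N)}_K\to E^{(N)}_U$ as $K\to\infty$.

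Fix $U\in[2\alpha,2\alpha+1]$ and $0<\varepsilon\le1$. A \emph{cluster} of $M$ electrons has the Hamiltonian
\[
\mathsf H=H^{(M)}_K+\varepsilon\sum_{j=2}^M|u_j-u_1|^2,\qquad \mathsf E=\inf\spec\mathsf H .
\]
The last term only serves to provide a ground state, and $\mathsf E\to E^{(M)}_K$ as $\varepsilon\to0$. We take $u=u_1$ as the position of the cluster. All other variables belong to $\mathcal K=L^2(\Sigma\times\Lambda^{M-1})\otimes\mathcal F$. Let $\mathcal P$ be the generator of translations along $\R^d$ on $\mathcal K$. Then $\mathsf H=-\Delta_u+e^{-iu\mathcal P}\,\mathsf h\,e^{iu\mathcal P}$ with an operator $\mathsf h$ on $\mathcal K$, and the fiber Hamiltonians are
\[
\mathsf H(P)=(P-\mathcal P)^2+\mathsf h .
\]
For $M=1$ this is the Lee--Low--Pines representation.

Lemma \ref{lem:cluster} below states that $\mathsf H(0)$ has a normalized ground state $\psi$ with energy $\mathsf E$. Let $X_k=\sum_{j=1}^Me^{ikx_j}$, and let $X^0_k$ be its value at $u_1=0$. We set
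\begin{equation}
A_p=\mathsf H(p)-\mathsf E,\qquad \zeta_k=(1+A_p)^{-1}X^0_k\psi ,
\end{equation}
\begin{equation}
\rho(k)=\la\psi,X^0_k\psi\ra,\qquad b(k)=\la\psi,A_p\zeta_k\ra,\qquad \sigma(k)=\la\zeta_k,A_p\zeta_k\ra .
\end{equation}
Thus $\rho$ is the form factor of the cluster, and $b$ is the part of it that the phonons are too slow to follow. For one polaron in the plane, $b=\la\psi,A_p(1+A_p)^{-1}\psi\ra$.

\begin{lemma}\label{lem:cluster}
We have $A_p\ge0$ for all $p$, and $\mathsf E$ is a simple eigenvalue of $\mathsf H(0)$. With $\rho_1(k)=\la\psi,e^{ik_\perp z_1}\psi\ra$ and a constant $C$ independent of $K$, $\varepsilon$ and $U$,
\begin{itemize}
\item[(i)] $\sigma(k)\le C\min\{\tilde k^2,\tilde k^{-2}\}$ and $|b(k)|^2\le p^2\sigma(k)$;
\item[(ii)] $|b(k)-\rho_1(k)|+|\rho(k)-\rho_1(k)|\le C(1+|\tilde k|)^{-1}$;
\item[(iii)] $\rho_1=1$ in the plane, and $|\rho_1(k)|\le C(1+|k_\perp|)^{-1}$ otherwise.
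\end{itemize}
\end{lemma}

The proof is given in Section \ref{sec:rest}.

\subsection{Trial state and variational estimate}

The function $\Psi(u)=e^{-iu\mathcal P}\psi$ solves $\mathsf H\Psi=\mathsf E\Psi$ and describes a cluster at rest. Consider a second cluster of $M'=N-M$ electrons, whose quantities carry a prime, and give it its own copy of the phonon field. Our trial state is
\begin{equation}\label{eq:G}
G=f(u,u')\,\Psi(u)\otimes\Psi'(u') .
\end{equation}
We call $f$ \emph{admissible} if it is a positive Schwartz function with $\nabla f/f$ and $\nabla^2f/f$ bounded. Since $G$ involves two fields, it is not a vector in the physical Hilbert space. It will be used to define a trial measure on paths.

We write $\widehat g(p)=\int g(u)e^{ipu}\dd u$.

\begin{proposition}\label{prop:var}
For every even admissible function $\eta$ on $\R^d$,
\begin{equation}\label{eq:var}
\big(E^{(N)}_K-\mathsf E-\mathsf E'\big)\|\eta\|^2\le2\kappa\|\nabla\eta\|^2+\int|h^K_0|^2\Big((U-2\alpha)\,\rho\,\overline{\rho'}+2\alpha\,b\,\overline{b'}\Big)\widehat{\eta^2}(p)\,\dd k ,
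\end{equation}
where $\kappa=1+4\alpha\int|h^K_0|^2\sqrt{\sigma\sigma'}\,\dd k$.
\end{proposition}

The right side is the energy of a Schr\"odinger operator on $\R^d$. At $U=2\alpha$ its potential is non-zero and has integral zero. Such a potential always binds if $d\le2$ \cite{Si}. We give the argument, since we need it uniformly in the cutoffs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Either $\Lambda$ is the plane or $M=M'=1$. All constants are independent of $K$, $\varepsilon$ and $U$. Put
\[
\lambda(p)=2\alpha\int|h^K_0(k)|^2\operatorname{Re}\big(b(k)\overline{b'(k)}\big)\dd k_\perp .
\]
Lemma \ref{lem:cluster}(i) gives $\kappa\le C$ and $|\lambda(p)|\le Cp^2$.

There are $p_0,c>0$ such that $\lambda(p)\ge c$ on the set $p_0\le|p|\le2p_0$ for all large $K$. In the plane this holds because $b$ and $b'$ are within $C/|p|$ of $1$. In the other geometries $b=b'$, so the integrand is non-negative. Moreover $|b|\ge\frac12$ for small $|k_\perp|$ and large $|p|$, since $\Sigma$ is bounded.

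Choose a real, even Schwartz function $g\neq0$ with $|g|\le1$ such that $\widehat g\ge0$ is supported in this set. Given $\delta>0$, choose an even admissible $\vartheta\le1$ with $\vartheta(0)=1$ and $\|\nabla\vartheta\|^2\le\delta$. This is possible because $d\le2$; for $d=2$ one smooths out a logarithmic profile. For $\ell\ge1$ and $0<t\le\frac12$ let
\[
\eta=\vartheta_\ell\,(1-tg),\qquad \vartheta_\ell=\vartheta(\cdot/\ell).
\]
Then $\|\nabla\eta\|^2\le8\delta+Ct^2$. The bound $|\lambda|\le Cp^2$ gives $\int\lambda\,\widehat{\vartheta_\ell^2}=O(\ell^{-2})$. Also $\vartheta_\ell^2g\to g$ in Schwartz space as $\ell\to\infty$. Hence
\[
2\kappa\|\nabla\eta\|^2+\int\lambda\,\widehat{\eta^2}\,\dd p\le C\delta+Ct^2-c't+o(1)\qquad(\ell\to\infty),
\]
with $c'>0$ and uniformly in $K$, $\varepsilon$ and $U$. We fix $t$, then $\delta$, then $\ell$ so that the right side is negative.

For this $\eta$, Lemma \ref{lem:cluster}(ii) and (iii) give $|\rho\rho'\widehat{\eta^2}|\le C(1+\tilde k^2)^{-1}$. The remaining term in \eqref{eq:var} is therefore at most $C(U-2\alpha)$. Letting $\varepsilon\to0$ and then $K\to\infty$, we obtain
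\[
E^{(N)}_U\le E^{(M)}_U+E^{(N-M)}_U-c''+C(U-2\alpha)
\]
with $c''>0$. This proves both parts.
\end{proof}

\section{Proof of Proposition \ref{prop:var}}\label{sec:proof}

We represent $\mathcal F$ as the $L^2$ space of a Gaussian measure, with the vacuum $\Omega$ equal to $1$. Then $\phi(h^K_x)$ is a multiplication operator, and $\N$ generates an Ornstein--Uhlenbeck process with covariance $e^{-|t-s|}V_K(x-x')$. We refer to \cite{LHB} for this representation and the Feynman--Kac formula. The function $\Psi$ is strictly positive; see Section \ref{sec:rest}. Set
\[
\mathsf L=\mathsf H-\mathsf E,\qquad \beta=\nabla_u\Psi/\Psi ,
\]
where $\nabla_u$ acts on $u_1$ with all other variables fixed. We shall use the following form of the ground state representation, which is also proved in Section \ref{sec:rest}.

\begin{lemma}\label{lem:gsr}
For all $Z$ in the form domain of $\mathsf L$ we have $\|\nabla_uZ-\beta Z\|^2\le\la Z,\mathsf LZ\ra$.
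\end{lemma}

\subsection{The total energy}

Let $f$ be admissible with $\|f\|=1$, so that $\|G\|=1$. On the space with two fields consider
\begin{equation}
L_f=\mathsf L+\mathsf L'+\mathcal U,\qquad \mathcal U=\frac{\Delta f+2\nabla_uf\cdot\beta+2\nabla_{u'}f\cdot\beta'}{f}.
\end{equation}
Lemma \ref{lem:gsr} gives $|\beta|^2\le C(1+\mathsf L)$, so $\mathcal U$ is infinitesimally bounded with respect to $\mathsf L+\mathsf L'$. By construction $L_fG=0$. The semigroup of $L_f$ preserves positivity and $G>0$, hence $L_f\ge0$. Since $\la\Psi,\nabla_u\Psi\ra_{\mathcal K}=0$, we also have
\begin{equation}\label{eq:cost}
\la G,\mathcal UG\ra=\int f\Delta f=-\|\nabla f\|^2 .
\end{equation}

\begin{lemma}\label{lem:jensen}
With $R=(1+L_f)^{-1}$,
\[
E^{(N)}_K\le\mathsf E+\mathsf E'+\|\nabla f\|^2+\int|h^K_0(k)|^2\,\big\la X'_kG,\,(U-2\alpha R)X_kG\big\ra\,\dd k .
\]
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the measure on paths $\omega$ consisting of $N$ Brownian motions and two stationary Ornstein--Uhlenbeck processes, all independent. The Brownian motions have generator $\Delta$, start from Lebesgue measure and are killed on leaving $\Lambda$. Let $\mathcal V$ be the total potential in $\mathsf L+\mathsf L'$, including the constant $-\mathsf E-\mathsf E'$. The Feynman--Kac formula holds for $L_f$, by truncation of $\mathcal U$ and monotone convergence. Since $L_fG=0$,
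\[
\dd\mathbb Q=G(\omega_0)\,e^{-\int_0^T(\mathcal V+\mathcal U)(\omega_t)\dd t}\,G(\omega_T)\,\dd\mathbb P
\]
is a stationary probability measure. Its two-time correlations are
\begin{equation}\label{eq:corr}
\mathbb E_{\mathbb Q}\big[\overline{X'_k(\omega_s)}\,X_k(\omega_t)\big]=\la X'_kG,e^{-|t-s|L_f}X_kG\ra .
\end{equation}

Let $\chi=\exp(-\sum_{j=2}^M|u_j-u_1|)$, and let $\Phi=f\chi\chi'$, a square integrable function of the electron coordinates. We apply the Feynman--Kac formula to $H^{(N)}_K$ in the state $\Phi\otimes\Omega$ and integrate out the field. The resulting action is the sum of the actions of the two clusters and of the cross term
\[
W_T=\sum_{i,j}\Big(\alpha\int_0^T\!\!\int_0^Te^{-|t-s|}V_K\big(x_i(t)-x'_j(s)\big)\dd s\,\dd t-U\int_0^TV_K\big(x_i(t)-x'_j(t)\big)\dd t\Big).
\]
The two cluster actions are also what one obtains by integrating out two independent fields. Adding the confining terms only decreases the weight. Therefore
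\begin{align*}
\|\Phi\|^2e^{-T(E^{(N)}_K-\mathsf E-\mathsf E')}&\ge\int\Phi(\omega_0)\,e^{W_T-\int_0^T\mathcal V}\,\Phi(\omega_T)\,\dd\mathbb P\\
&=\mathbb E_{\mathbb Q}\Big[\tfrac{\Phi}{G}(\omega_0)\;e^{W_T+\int_0^T\mathcal U}\;\tfrac{\Phi}{G}(\omega_T)\Big].
\end{align*}
By Jensen's inequality and \eqref{eq:cost}, the logarithm of the right side is at least
\[
\mathbb E_{\mathbb Q}[W_T]-T\|\nabla f\|^2-2\int\psi^2\ln\frac\psi\chi-2\int\psi'^2\ln\frac{\psi'}{\chi'} .
\]
The last two integrals are finite. This follows from the logarithmic Sobolev inequalities for Gaussian \cite{Gr2} and Lebesgue measure, because $\psi$ has finite kinetic, field and confining energy.

Finally we insert $V_K(x-x')=\int|h^K_0|^2e^{ik(x-x')}\dd k$ into $W_T$ and use \eqref{eq:corr} together with $\int_\R e^{-|t|(1+L_f)}\dd t=2R$. This gives
\[
\lim_{T\to\infty}T^{-1}\,\mathbb E_{\mathbb Q}[W_T]=\int|h_0^K|^2\,\la X'_kG,(2\alpha R-U)X_kG\ra\,\dd k .
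\]
Dividing by $T$ and letting $T\to\infty$ proves the lemma.
\end{proof}

\subsection{A short guide to the proof}

The use of Jensen's inequality goes back to Feynman \cite{Fe}, and more general trial processes appear in \cite{LL,DV}. The point here is that the trial process is built from the \emph{exact} cluster ground states, so that the unknown energies $\mathsf E$ and $\mathsf E'$ enter without error.

At $U=2\alpha$ the cross term $W_T$ couples the two densities with the factor $(1+\nu^2)^{-1}-1$ at frequency $\nu$. This factor vanishes at $\nu=0$. Hence $W_T$ has mean zero when the clusters are independent and stationary, which corresponds to constant $f$. A small correlation between them then lowers the energy, because the retarded attraction has a longer range than the instantaneous repulsion. That retardation favors pairing is a classical observation \cite{MA}. Lieb and Thirring \cite{LT} used a vanishing mean followed by a gain from correlations to prove the attraction of neutral atoms. For $d\le2$ the clusters can be kept together at a cost that is negligible compared with this gain.

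To make this quantitative we have to compute the resolvent $R$, which depends on $f$. We replace it by the resolvents of the separate clusters. The first-order correction can be evaluated exactly by the continuity equation, and the remainder is bounded by $\|\nabla f\|^2$.

\subsection{The retarded interaction}

\begin{lemma}\label{lem:ret}
Let $n(p)=\iint f^2e^{ip(u-u')}\dd u\,\dd u'$. Then $\la X'_kG,X_kG\ra=\rho\overline{\rho'}\,n$ and
\[
\Big|\la X'_kG,RX_kG\ra-\big(\rho\overline{\rho'}-b\overline{b'}\big)n\Big|\le2\sqrt{\sigma\sigma'}\,\|\nabla f\|^2 .
\]
\end{lemma}

\begin{proof}
The first identity is immediate. Let $Z(u)=e^{iu(p-\mathcal P)}\zeta_k$. Then $(1+\mathsf L)Z=X_k\Psi$, and
\begin{equation}\label{eq:overlaps}
\la\Psi,Z\ra_{\mathcal K}=(\rho-b)e^{ipu},\qquad \la\Psi,\mathsf LZ\ra_{\mathcal K}=b\,e^{ipu}.
\end{equation}
Put $J=\nabla_uZ-\beta Z$. Its norm in $\mathcal K$ does not depend on $u$. Applying Lemma \ref{lem:gsr} to $Z$ times a cutoff in $u$, and letting the cutoff spread out, we get
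\begin{equation}\label{eq:J}
\|J(u)\|_{\mathcal K}^2\le\sigma(k).
\end{equation}
Moreover $\la\Psi,J\ra_{\mathcal K}=\la\Psi,\nabla_uZ\ra_{\mathcal K}-\la\nabla_u\Psi,Z\ra_{\mathcal K}$. Since $\mathsf L\Psi=0$, this current satisfies
\begin{equation}\label{eq:cont}
\nabla_u\cdot\la\Psi,J\ra_{\mathcal K}=-\la\Psi,\mathsf LZ\ra_{\mathcal K}=-b\,e^{ipu}.
\end{equation}

Now define
\[
Y=f\,Z\otimes\Psi',\qquad D=2\nabla_uf\cdot J\otimes\Psi',
\]
and define $Y'$ and $D'$ by exchanging the roles of the clusters. The product rule and the definition of $\mathcal U$ give $(1+L_f)Y=X_kG-D$. Thus $RX_kG=Y+RD$, and likewise $RX'_kG=Y'+RD'$. Consequently
\[
\la X'_kG,RX_kG\ra=\la X'_kG,Y\ra+\la Y',D\ra+\la D',RD\ra .
\]
By \eqref{eq:overlaps} the first term equals $\overline{\rho'}(\rho-b)n$. By \eqref{eq:cont} and an integration by parts, the second is
\[
\iint\nabla_u(f^2)\cdot\la\Psi,J\ra_{\mathcal K}\,\la Z',\Psi'\ra_{\mathcal K'}\,\dd u\,\dd u'=b\,\overline{(\rho'-b')}\,n .
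\]
These two terms add up to $(\rho\overline{\rho'}-b\overline{b'})n$. Since $0\le R\le1$, the bound \eqref{eq:J} gives
\[
|\la D',RD\ra|\le4\sqrt{\sigma\sigma'}\,\|\nabla_uf\|\,\|\nabla_{u'}f\|\le2\sqrt{\sigma\sigma'}\,\|\nabla f\|^2 .\qedhere
\]
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:var}}

Take $f=\|\eta\|^{-1}\eta(u-u')\,\varphi(\frac{u+u'}2)$ with $\varphi$ admissible and normalized. Then $n=\widehat{\eta^2}/\|\eta\|^2$ and $\|\nabla f\|^2=2\|\nabla\eta\|^2/\|\eta\|^2+\frac12\|\nabla\varphi\|^2$. We insert Lemma \ref{lem:ret} into Lemma \ref{lem:jensen} and dilate $\varphi$ so that $\|\nabla\varphi\|\to0$. This yields \eqref{eq:var}. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

In the plane only one phonon mode for each $p$ couples to the electrons. Integrating $|h^K_0|^2$ over $k_\perp$, we may replace the one-phonon space by $L^2(\R^2)$ and $h^K_x$ by
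\[
v_x(k)=e^{-ikx}v(k),\qquad v(k)=(2\pi|k|)^{-1/2}e^{-k^2/K^2}.
\]
From now on all variables lie in $\R^2$, and $\la k\ra=(1+k^2)^{1/2}$. We write $H(p)$, $E$, $\psi$ and $b$ for the one-polaron quantities, and $P_f$ for the field momentum. Constants are independent of $K\ge1$ and of $\alpha$, which is small. The symbol $o(1)$ refers to the joint limit $\alpha\to0$, $K\to\infty$.

We shall construct a state of two polarons in the same field, and reduce the problem from both sides to a Schr\"odinger operator.

\subsection{One polaron at weak coupling}

Let $\|\xi\|_*=\|2^{\N/2}\xi\|$, and put
\[
F(k)=(H(-k)+1-E)^{-1}\psi,\qquad F^\perp(k)=F(k)-(1-b(k))\psi .
\]
Then $F^\perp(k)\perp\psi$ and $F^\perp(0)=0$. The function $b$ is even and $b(0)=0$. The pull-through formula gives
\begin{equation}\label{eq:pull}
a_q\psi=\sqrt\alpha\,v(q)F(q),\qquad a_qF^\perp(k)=\sqrt\alpha\,v(q)S(k,q),
\end{equation}
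where
\[
S(k,q)=(H(-k-q)+2-E)^{-1}\big(F(k)+F(q)\big)-(1-b(k))F(q).
\]
In particular $S(0,q)=0$. At $\alpha=0$ we have $S=S_0\Omega$ with
\[
S_0(k,q)=\frac{-2k\cdot q}{(2+(k+q)^2)(1+k^2)(1+q^2)} .
\]

\begin{lemma}\label{lem:one}
We have $\|(1+P_f^2+\N)^{1/2}(\psi-\Omega)\|_*\le C\sqrt\alpha$. If $\partial$ is any derivative of order at most two, including order zero, then
\begin{align*}
\|\partial(F-\la k\ra^{-2}\Omega)\|_*+\|\partial F^\perp\|_*&\le C\sqrt\alpha\,\la k\ra^{-1},\\
|\partial(b-k^2\la k\ra^{-2})|&\le C\sqrt\alpha\,\la k\ra^{-2},\\
\|\partial(S-S_0\Omega)\|_*&\le C\sqrt\alpha\,\la k\ra^{-1}\la q\ra^{-1}.
\end{align*}
\end{lemma}

The proof is given in Section \ref{sec:rest}. To convert these bounds into spatial decay we use the following norms for functions on $\R^2$:
\[
\|t\|_{\mathcal T}=\|\la r\ra^{3/4}t\|_2+\|t\|_3,\qquad \|\nu\|_{\mathcal X}=\|\ln(2+|r|)\,\nu\|_1+\|\nu\|_{3/2}.
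\]
By H\"older's inequality,
\begin{equation}\label{eq:TX}
\|t^2\|_{\mathcal X}\le C\|t\|_{\mathcal T}^2,\qquad \|\la r\ra^{-1/3}t\|_{\mathcal X}\le C\|t\|_{\mathcal T}.
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $B$ be a Lipschitz function on $\R^2$ with values in a Hilbert space, such that $\|B\|+\|\nabla B\|\le\la k\ra^{-1}$. Then $\|\la r\ra^{1/3}\widehat{vB}\|_2\le C$. If in addition $B(0)=0$, then $\|\widehat{v^2B}\|_{\mathcal T}\le C$.
\end{lemma}

\begin{proof}
We have $|v|+|k||\nabla v|\le C|k|^{-1/2}$. Away from the origin both $vB$ and $v^2B$ are thus bounded in $H^1$. Near the origin $vB$ is bounded in $W^{1,6/5}\subset H^{1/3}$. If $B(0)=0$, then $v^2B$ is bounded in $W^{1,8/5}\subset H^{3/4}$ there. The $L^3$ bound follows from $v^2B\in L^{3/2}$ and the Hausdorff--Young inequality.
\end{proof}

\subsection{Two polarons in the same field}

Identify $\mathcal F\otimes\mathcal F$ with the Fock space over $L^2\oplus L^2$. Following \cite{DG}, define
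\[
\xi_1\vee\xi_2=\Gamma(\iota)\,\xi_1\otimes\xi_2,\qquad \iota(g_1\oplus g_2)=g_1+g_2 .
\]
The operators $\N$ and $a(g)$ obey the product rule with respect to $\vee$, while $a^\dagger(g)$ may be applied to either factor. Let $\Gamma_s$ be the second quantization of $\left(\begin{smallmatrix}1&s\\ s&1\end{smallmatrix}\right)$. Then $\Gamma_1=\Gamma(\iota)^\dagger\Gamma(\iota)$, and $0\le\Gamma_s\le2^{\N}$ for $0\le s\le1$. In particular $\|\xi_1\vee\xi_2\|\le\|\xi_1\|_*\|\xi_2\|_*$. Differentiating in $s$ gives
\begin{multline}\label{eq:wick}
\la\xi_1\vee\xi_2,\xi_3\vee\xi_4\ra=\la\xi_1,\xi_3\ra\la\xi_2,\xi_4\ra\\
+\int_0^1\dd s\int\dd y\,\Big(\la a_y\xi_1\otimes\xi_2,\Gamma_s\,\xi_3\otimes a_y\xi_4\ra+\la\xi_1\otimes a_y\xi_2,\Gamma_s\,a_y\xi_3\otimes\xi_4\ra\Big),
\end{multline}
where $a_y$ annihilates a phonon at the position $y$.

For $\xi\in\mathcal F$ let $\xi_{[j]}=e^{-iP_fx_j}\xi$, and put $r=x_1-x_2$. Our two-polaron state is
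\[
\Xi(x_1,x_2)=\psi_{[1]}\vee\psi_{[2]} .
\]
It is real in the position representation. Let $H$ denote $H^{(2)}_K$ at $U=2\alpha$. When $H-2E$ acts on $\Xi$, the one-polaron equation removes all terms except the repulsion and the two terms in which an electron absorbs a phonon from the other cloud. Evaluating these with \eqref{eq:pull}, we find the exact identity
\begin{equation}\label{eq:res}
(H-2E)\,\Xi=\alpha\,w(r)\,\Xi-\alpha\,\Upsilon,\qquad \Upsilon=\psi_{[1]}\vee\Theta(r)_{[2]}+\Theta(-r)_{[1]}\vee\psi_{[2]},
\end{equation}
where
\[
w=2\,\widehat{v^2b},\qquad \Theta=\widehat{v^2F^\perp}.
\]

\begin{lemma}\label{lem:pot}
Define functions of $r$ by $\|\Xi\|^2=1+\alpha m$ and $\la\Xi,(H-2E)\Xi\ra_{\mathcal F}=\alpha w+\alpha^2w_1$. Then $|m|\le C$, $\|w_1\|_{\mathcal X}\le C$ and
\[
\int w_1\,\dd r=\pi+o(1).
\]
Moreover $\|\Xi-\Omega\|+\|\nabla\Xi\|\le C\sqrt\alpha$ pointwise, and the function $r\mapsto\|\Upsilon\|^2$ has $\mathcal X$-norm at most $C\alpha$.
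\end{lemma}

\begin{proof}
By Lemmas \ref{lem:one} and \ref{lem:fourier}, the function $\|\Theta(r)\|_*$ has $\mathcal T$-norm at most $C\sqrt\alpha$. Together with \eqref{eq:TX} and the bound on $\psi-\Omega$, this proves the last sentence.

Let $\tn\xi^2=\int\la y\ra^{2/3}\|a_y\xi\|_*^2\,\dd y$. Since $\la r\ra\le C\la y-x_1\ra\la y-x_2\ra$, we have
\begin{equation}\label{eq:decay}
\int\|a_y\xi_{[1]}\|_*\,\|a_y\xi'_{[2]}\|_*\,\dd y\le C\la r\ra^{-1/3}\,\tn\xi\,\tn{\xi'}.
\end{equation}
Let $\psi^0$ and $\Theta^0(r)$ be the one-phonon vectors with wave functions
\[
\sqrt\alpha\,\frac{v(q)}{1+q^2}\qquad\text{and}\qquad\sqrt\alpha\,v(q)\int v(k)^2e^{ikr}S_0(k,q)\,\dd k .
\]
By \eqref{eq:pull} and the first part of Lemma \ref{lem:fourier}, $\tn{\psi^0}\le C\sqrt\alpha$ and $\tn{\psi-\psi^0}\le C\alpha$. Next we apply the first part of that lemma in the variable $q$ and then the second part in the variable $k$. This shows that $\tn{\Theta^0(r)}$ has $\mathcal T$-norm at most $C\sqrt\alpha$, and that $\tn{\Theta(r)-\Theta^0(r)}$ has $\mathcal T$-norm at most $C\alpha$.

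We insert these bounds into \eqref{eq:wick} and use \eqref{eq:decay}. Factors of $\psi$ without an annihilation operator can be replaced by $\Omega$ with a relative error $O(\sqrt\alpha)$. For the norm we get
\[
m=m_0+O\big(\sqrt\alpha\,\la r\ra^{-1/3}\big),\qquad m_0=2\int\frac{v^2e^{ikr}}{(1+k^2)^2}\,\dd k=O\big(\la r\ra^{-1/3}\big).
\]
For $\la\Xi,\psi_{[1]}\vee\Theta_{[2]}\ra$ the first term in \eqref{eq:wick} vanishes, because $\Theta\perp\psi$. The last term is $O(\alpha\la r\ra^{-1/3}\|\Theta(r)\|_*)$. Using \eqref{eq:TX}, we conclude that
\[
\la\Xi,\Upsilon\ra=2\alpha\,y_0+O(\alpha^{3/2})\ \text{ in }\mathcal X,\qquad y_0=\iint v(k)^2v(q)^2\,\frac{S_0(k,q)}{1+q^2}\,e^{i(k+q)r}\,\dd k\,\dd q ,
\]
and that $\|y_0\|_{\mathcal X}\le C$.

By Lemma \ref{lem:one}, $v^2(1-b)$ is bounded in $L^1$ and $\nabla(v^2b)$ is bounded in $L^2$. Hence $|w|\le2V_K+C\le C(1+|r|^{-1})$ and $\||r|w\|_2\le C$. It follows that $\|w\|_{3/2}+\|\la r\ra^{-1/3}w\|_{\mathcal X}\le C$. Now \eqref{eq:res} gives
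\[
w_1=wm_0-2y_0+O(\sqrt\alpha)\quad\text{in }\mathcal X .
\]
Since $b$ vanishes to second order at the origin, Lemma \ref{lem:one} shows that $b/k^2$ is bounded by $C\la k\ra^{-2}$ and converges to $\la k\ra^{-2}$. Also $S_0(k,-k)=k^2\la k\ra^{-4}$, and $(2\pi)^2v^4$ increases to $k^{-2}$. Therefore
\[
\int wm_0=4\int\frac{\dd k}{(1+k^2)^3}+o(1)=2\pi+o(1),\qquad \int y_0=\int\frac{\dd k}{(1+k^2)^3}+o(1)=\frac\pi2+o(1).
\]
The first integral is evaluated by Parseval's formula. The second is the value at the origin of the Fourier transform of $y_0$, which is continuous because $S_0$ contains the factor $k\cdot q$.
\end{proof}

\subsection{Reduction to a Schr\"odinger operator}

Let $\mathfrak q$ be the quadratic form of $H-2E$. Write a vector in its domain as $\Phi=f\,\Xi+\Phi^\perp$, with $f$ scalar and $\Phi^\perp(x_1,x_2)\perp\Xi(x_1,x_2)$ at every point. Since $\Xi$ is real, the product rule and \eqref{eq:res} give
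\begin{align*}
\mathfrak q(f\Xi)&=\int(1+\alpha m)|\nabla f|^2+(\alpha w+\alpha^2w_1)|f|^2,\\
\mathfrak q(f\Xi,\Phi^\perp)&=-\int\alpha\bar f\,\la\Upsilon,\Phi^\perp\ra+2\,\overline{\nabla f}\cdot\la\nabla\Xi,\Phi^\perp\ra .
\end{align*}
By \eqref{eq:LY}, $H-2E\ge\frac12\N-C\sqrt\alpha$. The vector $\Phi^\perp$ is almost orthogonal to $\Omega$, so $\mathfrak q(\Phi^\perp)\ge\frac14\|\Phi^\perp\|^2$. The Cauchy--Schwarz inequality then yields
\[
\mathfrak q(\Phi)\ge\int(1-C\alpha)|\nabla f|^2+\big(\alpha w+\alpha^2w_1-C\alpha^2\|\Upsilon\|^2\big)|f|^2 .
\]

The potentials depend only on $r$, and $|\nabla f|^2$ equals $2|\nabla_rf|^2$ plus the kinetic energy of the center of mass. We drop the latter for a lower bound and make it arbitrarily small for an upper bound. In both cases we are left with a form on $L^2(\R^2)$ of the type
\[
\mathfrak q_{\rm eff}(f)=\int\theta|\nabla f|^2+(\alpha w+\alpha^2\nu)|f|^2,\qquad \theta=2+O(\alpha),\quad\|\nu\|_{\mathcal X}\le C,\quad\int\nu=\pi+o(1).
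\]

To remove the term of order $\alpha$, let $\tau=-2\,\widehat{v^2b/k^2}$, so that $\Delta\tau=w$. This function is uniformly bounded. Lemma \ref{lem:fourier} with $B=kb/k^2$ gives $\|\nabla\tau\|_{\mathcal T}\le C$, and
\[
\int|\nabla\tau|^2=4\int\frac{\dd k}{(1+k^2)^2}+o(1)=4\pi+o(1).
\]
Substituting $f=e^{\alpha\tau/\theta}g$ and integrating by parts, we obtain
\[
\mathfrak q_{\rm eff}(f)=\int e^{2\alpha\tau/\theta}\,\theta|\nabla g|^2+\alpha^2\tilde\nu|g|^2,\qquad \tilde\nu=e^{2\alpha\tau/\theta}\big(\nu-\theta^{-1}|\nabla\tau|^2\big).
\]
Here $\|\tilde\nu\|_{\mathcal X}\le C$ and $\int\tilde\nu=\pi-2\pi+o(1)=-\pi+o(1)$.

Let $g_D$ be the mean of $g$ over the unit disc. The mean of $g$ over a unit square centered at $c$ differs from $g_D$ by at most $C(\ln(2+|c|))^{1/2}\|\nabla g\|$, as one sees by the Cauchy--Schwarz inequality in Fourier space. Together with the Poincar\'e--Sobolev inequality on each square, this gives
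\[
\int|\tilde\nu|\,|g-g_D|^2\le C\|\tilde\nu\|_{\mathcal X}\|\nabla g\|^2 .
\]
Hence $\int\tilde\nu|g|^2$ differs from $|g_D|^2\int\tilde\nu$ by at most $C\alpha|g_D|^2+C\alpha^{-1}\|\nabla g\|^2$. We arrive at
\begin{equation}\label{eq:final}
\mathfrak q_{\rm eff}(f)=(2+o(1))\|\nabla g\|^2-(\pi+o(1))\,\alpha^2|g_D|^2 ,
\end{equation}
where both error terms are uniform in $g$.

\subsection{Concluding the proof of Theorem \ref{thm:weak}}

Fix a small $\delta>0$. For $U>2\alpha$ we add the term $(U-2\alpha)/|r|$ to $H$ without a cutoff. The estimates below hold for small $\alpha$ uniformly in large $K$, so they persist as $K\to\infty$.

\emph{Upper bound on the energy.} Take $\Phi=f\Xi$ with
\[
g=\min\Big\{1,\frac{(\ln(\ell/|r|))_+}{\ln\ell}\Big\},\qquad \ln\ell=\frac{4+\delta}{\alpha^2}.
\]
Then $g_D=1$ and $\|\nabla g\|^2=2\pi/\ln\ell$, so \eqref{eq:final} gives $\mathfrak q_{\rm eff}(f)\le-c_\delta\alpha^2$. Moreover $\int g^2\le\pi\ell^2$ and $\int g^2/|r|\le2\pi\ell$. Hence
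\[
2E^{(1)}-E^{(2)}_{2\alpha}\ge c_\delta\,\alpha^2\ell^{-2},\qquad U_c(\alpha)-2\alpha\ge c_\delta\,\alpha^2\ell^{-1}.
\]

\emph{Lower bound on the energy.} Now let $\ln\ell=(4-\delta)/\alpha^2$. The Cauchy--Schwarz inequality in Fourier space gives
\[
|g_D|^2\le\Big(\frac{\ln\ell}{2\pi}+C\Big)\big(\|\nabla g\|^2+\ell^{-2}\|g\|^2\big).
\]
We apply this to $g$ times a cutoff that equals $1$ on the unit disc, vanishes for $|r|\ge\ell$ and has gradient at most $2/\ell$. For small $\alpha$ the result is
\[
(\pi+o(1))\,\alpha^2|g_D|^2\le\Big(2-\frac\delta4\Big)\|\nabla g\|^2+C_\delta\,\ell^{-2}\int_{|r|\le\ell}|g|^2 .
\]
We also have $\|\Phi\|_{\mathcal F}^2\ge\frac12|g|^2$ pointwise. With \eqref{eq:final} this yields the operator inequality
\[
H-2E\ge-C_\delta\,\ell^{-2}\,\mathbf 1(|r|\le\ell).
\]
The right side is at least $-C_\delta\ell^{-2}$, and it is also at least $-C_\delta\ell^{-1}/|r|$. Therefore
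\[
2E^{(1)}-E^{(2)}_{2\alpha}\le C_\delta\,\ell^{-2},\qquad U_c(\alpha)-2\alpha\le C_\delta\,\ell^{-1}.
\]
Since $\delta$ was arbitrary, the theorem follows. \qed

\section{Remaining Proofs}\label{sec:rest}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
In the Gaussian representation, the Feynman--Kac formula shows that $e^{-t\mathsf H(0)}$ improves positivity and dominates $e^{-t\mathsf H(P)}$ \cite{Gr1,LHB}. Hence $\inf\spec\mathsf H(0)=\mathsf E$ and $A_p\ge0$. If a ground state exists, it is unique and strictly positive.

For existence we use the compactness argument of \cite{Ge}. Let $\psi_n$ be unit vectors in the spectral subspace $\{A_0\le1/n\}$. The pull-through formula reads
\[
a_k\psi_n=T(k)\psi_n+(1+A_{-p})^{-1}a_kA_0\psi_n,\qquad T(k)=\sqrt\alpha\,h^K_0(k)\,(1+A_{-p})^{-1}X^0_{-k}.
\]
The last term tends to zero in $L^2(\dd k)$, since $\N^{1/2}A_0\psi_n\to0$. The function $T$ is norm continuous for $k\ne0$, thanks to the confining term, and $\|T\|\in L^2(\R^3)$. It can thus be approximated in $L^2$ by finite sums $\sum_jg_j(k)T_j$ with bounded operators $T_j$. Consequently, for large $n$ the expected number of phonons outside a suitable finite-dimensional subspace is arbitrarily small. The expectations of $\N$ and of the kinetic and confining energies are bounded. Hence $(\psi_n)$ has a convergent subsequence, and its limit is a ground state.

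We turn to the estimates. Let $\Pi_j(p)$ be the momentum of electron $j$ in the fiber $p$; the $\R^d$-component of $\Pi_1(p)$ is $p-\mathcal P$. By \eqref{eq:LY}, $\sum_j\Pi_j(p)^2\le C(1+A_p)$ with a uniform constant. The functions $e_j=e^{ikx_j}|_{u_1=0}$ satisfy
\[
\Pi_j(p)\,e_j=e_j\,(\Pi_j(0)+\tilde k).
\]
It follows that $|\tilde k|\,|\la\xi,e_j\psi\ra|\le\|\Pi_j(p)\xi\|+C\|\xi\|$ for all $\xi$ in the form domain, and hence
\[
\|(1+A_p)^{-1/2}X^0_k\psi\|\le C(1+|\tilde k|)^{-1}.
\]
This gives $\sigma\le C\tilde k^{-2}$ and $|\rho-b|=|\la\psi,\zeta_k\ra|\le C(1+|\tilde k|)^{-1}$. Taking $\xi=\psi$ gives $|\la\psi,e_j\psi\ra|\le C/|\tilde k|$ for $j\ge2$. For $j=1$ in a slab or a wire, the transverse components give $|\rho_1|\le C/|k_\perp|$. This proves (ii) and (iii).

For a smooth function $X$ of the electron coordinates, the energy of $X\Psi$ with respect to $\mathsf L$ is $\int|\nabla X|^2\Psi^2$ per unit volume in $u$. With $X=X_k$ and $X=e^{ipu}$ this reads
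\[
\la X^0_k\psi,A_pX^0_k\psi\ra=M\tilde k^2,\qquad \la\psi,A_p\psi\ra=p^2 .
\]
The first identity gives $\sigma\le M\tilde k^2$. The second gives $|b|^2\le p^2\sigma$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gsr}]
The form of $\mathsf L$ is $\int|\mathsf DZ|^2+\mathcal V|Z|^2$, where $\mathsf D$ collects the gradients in the electron and field variables and $\mathcal V$ is the potential. By Fatou's lemma it suffices to consider real $Z$ in a form core. We take bounded smooth cylinder functions with compact support in $\Lambda^M$. Testing $\mathsf L\Psi=0$ with $Z^2/(\Psi+\delta)$ gives
\[
\int\Big|\mathsf DZ-\frac{Z\,\mathsf D\Psi}{\Psi+\delta}\Big|^2=\int|\mathsf DZ|^2+\mathcal V\,\frac{\Psi}{\Psi+\delta}\,Z^2 .
\]
We keep only the $u$-component on the left side and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $B_p=1+(p-P_f)^2+\N$. By \eqref{eq:LY}, the operator $B_p^{-1/2}\phi(v)B_p^{-1/2}$ is bounded uniformly in $p$ and $K$, and $|E|\le C\sqrt\alpha$. The operator is also bounded for $\|\cdot\|_*$, since conjugation with $2^{\N/2}$ only multiplies $a$ and $a^\dagger$ by constants. For $j=1,2$ the Neumann series therefore gives
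\begin{equation}\label{eq:neumann}
(H(p)+j-E)^{-1}=(B_p+j-1)^{-1}+\sqrt\alpha\,B_p^{-1/2}M_j(p)B_p^{-1/2},
\end{equation}
where $M_j(p)$ is uniformly bounded in both norms. Differentiating a resolvent in $p$ inserts factors $p-P_f$ and further resolvents. Hence the $p$-derivatives of the remainder in \eqref{eq:neumann} have the same form as the remainder itself.

Let $Q$ be the projection onto $\Omega^\perp$. The ground state is a multiple of
\[
\Omega+\sqrt\alpha\,(QH(0)Q-E)^{-1}a^\dagger(v)\Omega .
\]
On $\Omega^\perp$ we have $P_f^2+\N\ge\frac12B_0$, so the same series applies there. It gives $\|B_0^{1/2}(\psi-\Omega)\|_*\le C\sqrt\alpha$.

The operators $B_p$ commute with each other and with $\N$, and they satisfy
\begin{equation}\label{eq:peetre}
B_{p'}^{-1/2}\le C\la p-p'\ra^{-1}B_p^{1/2}.
\end{equation}
Combining \eqref{eq:neumann} and \eqref{eq:peetre} with $p=0$ and $p'=-k$, we find
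\[
\big\|B_{-k}^{1/2}\,\partial\big(F(k)-\la k\ra^{-2}\Omega\big)\big\|_*\le C\sqrt\alpha\,\la k\ra^{-1}.
\]
In $1-b=\la\psi,F(k)\ra$ we can use \eqref{eq:peetre} on both sides of the resolvent, which produces the factor $\la k\ra^{-2}$. The bound on $F^\perp$ follows from these two estimates.

In $S$, the resolvent at momentum $-k-q$ acts on $F(k)$ and on $F(q)$. By \eqref{eq:peetre} it supplies a factor $\la q\ra^{-1}$ in the first case and a factor $\la k\ra^{-1}$ in the second. The remaining factor comes from the last display. The term $(1-b(k))F(q)$ is bounded directly. Subtracting the values at $\alpha=0$ gains a factor $\sqrt\alpha$ in each term, which proves the bound on $S-S_0\Omega$.
\end{proof}

\end{document}
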